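\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\mla}{\textsc{MinLA}}
\newcommand{\clusters}{\textnormal{\texttt{cluster}}}
\newcommand{\stars}{\textnormal{\texttt{stars}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\ola}{ola}
\DeclareMathOperator{\bal}{bal}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\brk}{brk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\title{NP-Completeness of Minimum Linear Arrangement on Cographs Using Restricted Modular Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Minimum Linear Arrangement} problem asks for an ordering of the vertices of a graph that minimizes the total length of the edges. It was shown in 2006 to be NP-hard on interval graphs and on permutation graphs, but to our knowledge its complexity on cographs has remained open. We prove that it is NP-complete on cographs. This holds for joins of two cluster graphs, and also for trivially perfect graphs, which are at once cographs, interval graphs and permutation graphs.

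The proofs attach a solution table to a module, and show that the rest of the graph can be made to read a chosen entry of this table. Arbitrary tables then lead to hardness, and succinct tables to algorithms. We also show that the problem is solvable in linear time on threshold graphs, and becomes NP-complete when any one of their three forbidden induced subgraphs is allowed. This yields a complete dichotomy for the classes defined by one forbidden induced subgraph. Finally, the problem is W[1]-hard and in XP for the twin-cover number.
\end{abstract}

\section{Introduction}

Linear arrangements of graphs have been studied since the work of Harper~\cite{Harper}. The \textsc{Minimum Linear Arrangement} problem, or \mla{} for short, is one of the classical NP-complete problems~\cite{GJS}, and it stays NP-complete on bipartite graphs~\cite{ES}. Polynomial-time algorithms are known for a few classes, including trees~\cite{Chung}, unit interval graphs~\cite{YZ} and complete multipartite graphs (see the survey~\cite{DPS}). The work closest to ours is by Cohen, Fomin, Heggernes, Kratsch and Kucherov~\cite{Cohen}, who proved NP-hardness on interval graphs and on permutation graphs. In parameterized complexity, Lokshtanov~\cite{Lok} showed that \mla{} is fixed-parameter tractable (FPT) in the vertex cover number, answering a question of~\cite{FLMRS}.

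These results leave out the cographs, the graphs built from single vertices by disjoint unions and joins. Cographs have clique-width at most two and no prime node in their modular decomposition, so they are the first test for any algorithm based on these structures. \textsc{Pathwidth}~\cite{BM} and \textsc{Bandwidth}~\cite{Yan} are polynomial on cographs, and \textsc{Cutwidth} is solvable in linear time on threshold graphs but NP-complete on split graphs~\cite{HLMP}. For \mla{}, we know of neither an algorithm nor a hardness proof on cographs, trivially perfect graphs, split graphs or threshold graphs.

In this work, we settle all of these cases. We state our main theorem in terms that Lafond and Luo~\cite{LL} developed for domination problems. They partition a graph into modules that induce members of a class $\G$, and summarize each module by a \emph{solution table}. If $\G$ can realize arbitrary tables then the problem tends to be hard, whereas succinct tables can be combined by integer programming. Their tables have one argument, and many modules are needed for hardness. In an arrangement, a module can be interrupted at many places, so its table has many arguments. As we show, one such module is already enough.

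\begin{table}[t]
\centering
\def\arraystretch{1.15}
\begin{tabular}{|l|l|l|}
\hline
Graph class & Complexity & Reference\\
\hline
cographs ($P_4$-free) & NP-complete & Corollary~\ref{cor:main}\\
joins of two cluster graphs & NP-complete & Corollary~\ref{cor:main}\\
trivially perfect ($\{P_4,C_4\}$-free) & NP-complete & Corollary~\ref{cor:main}\\
co-trivially perfect ($\{P_4,2K_2\}$-free) & NP-complete & Theorem~\ref{thm:split}\\
split ($\{C_4,C_5,2K_2\}$-free) & NP-complete & Theorem~\ref{thm:split}\\
threshold ($\{P_4,C_4,2K_2\}$-free) & linear time & Theorem~\ref{thm:threshold}\\
\hline
Parameter $k$ & Complexity & Reference\\
\hline
\clusters-modular cardinality & NP-complete for $k=2$ & Corollary~\ref{cor:main}\\
clique number, on trivially perfect graphs & W[1]-hard & Corollary~\ref{cor:main}\\
twin-cover number & W[1]-hard, $n^{O(k^2)}$ time & Cor.~\ref{cor:main}, Thm.~\ref{thm:twin}\\
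twin-cover number $+$ clique number & FPT & Theorem~\ref{thm:twin}\\
\hline
\end{tabular}
\caption{Summary of our results on \mla{}.}
\label{tab:results}
\end{table}

\medskip
\noindent\textbf{Our contributions.}
We first express the cost of an arrangement by counting triples of vertices. We then define the \emph{cut table} of a graph, and give two frames that can be placed around a module to read one entry of its table. The first frame is a cluster graph and the second is a threshold graph. They give our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}): \mla{} is NP-complete on joins of two cluster graphs and on trivially perfect graphs. The latter statement strengthens both hardness results of~\cite{Cohen}. It also shows that the algorithm of~\cite{Lok} does not extend from vertex cover to twin-cover unless FPT${}={}$W[1]. W[1]-hardness for twin-cover was recently obtained for \textsc{Cutwidth} and \textsc{Imbalance}~\cite{CutImb}.

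Table~\ref{tab:results} lists these and our other results. A second reduction handles split graphs and co-trivially perfect graphs, and three algorithms show what remains tractable. As an application, we determine the complexity of \mla{} on $F$-free graphs for every graph $F$.

Besides the terminology of~\cite{LL}, we borrow from~\cite{Cohen} the plan of packing items into slots left by a frame. Other borrowed ideas are credited where they are used.

\section{Preliminary notions}

Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. The \emph{join} of two graphs is their disjoint union together with all edges between them. We write \clusters{} for the class of disjoint unions of complete graphs, and \stars{} for the class of disjoint unions of stars.

The classes in Table~\ref{tab:results} are described in~\cite{BLS}. We need the following facts. Trivially perfect graphs are closed under disjoint union and under adding a universal vertex, and they are interval graphs and permutation graphs. A graph is \emph{co-trivially perfect} if its complement is trivially perfect. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set, and it is \emph{threshold} if, in addition, the neighborhoods in the independent set of the clique vertices form a chain under inclusion.

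\medskip
\noindent\textbf{Modular parameters.}
A \emph{module} is a set $M$ of vertices such that each vertex outside $M$ is adjacent to all or none of $M$. A \emph{$\G$-modular partition} is a partition of the vertices into modules that each induce a graph in $\G$, and the \emph{$\G$-modular cardinality} is the least size of such a partition~\cite{LL}. A \emph{twin clique} is a module that is also a clique. A set $X$ is a \emph{twin cover} of $G$ if every component of $G-X$ is a twin clique of $G$. A minimum twin cover can be found in FPT time~\cite{Ganian}, and its size is the \emph{twin-cover number}.

\medskip
\noindent\textbf{Arrangements.}
An \emph{arrangement} of an $n$-vertex graph $G$ is a bijection $\pi:V(G)\to[n]$, read from left to right. Its cost is $\cost(G,\pi)=\sum_{uv\in E(G)}|\pi(u)-\pi(v)|$, and $\ola(G)$ is the minimum cost. We let $\cut(G,\pi,x)$ be the number of edges with exactly one end among the first $x$ vertices. The \emph{balance} $\bal(v)$ of a vertex $v$ is the number of its neighbors to its left minus the number to its right.

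\section{Properties of linear arrangements}

The following identities are immediate from the definitions.

\begin{observation}\label{obs:basic}
For every arrangement $\pi$ of an $n$-vertex graph $G$,
\[
\cost(G,\pi)=\sum_{x\in[n]}\cut(G,\pi,x)=\sum_{v\in V(G)}\bal(v)\,\pi(v)=\binom{n+1}{3}-\cost(\overline G,\pi).
\]
\end{observation}

Our main tool is a variant of the betweenness formulation of \mla{}~\cite{Caprara}. Fix an arrangement $\pi$. A set of three vertices is \emph{centered} if it induces a $P_3$ whose vertex of degree two lies between the other two. It is \emph{broken} if it induces exactly one edge, and its third vertex lies between the ends of this edge. Let $\cen(G,\pi)$ and $\brk(G,\pi)$ be the numbers of such triples. Let $\kappa(G)$ be the total number of edges, triangles and induced $P_3$'s of $G$. Note that $\kappa(G)$ does not depend on $\pi$.

\begin{lemma}\label{lem:triples}
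We have $\cost(G,\pi)=\kappa(G)-\cen(G,\pi)+\brk(G,\pi)$.
\end{lemma}
\begin{proof}
The length of an edge is one more than the number of vertices between its ends. Hence $\cost(G,\pi)-|E(G)|$ counts the triples whose leftmost and rightmost vertices are adjacent. A triangle is always counted, and an induced $P_3$ is counted unless it is centered. A triple with one edge is counted exactly when it is broken, and a triple with no edge is never counted.
\end{proof}

The next lemma has analogues for \textsc{Cutwidth} and \textsc{Imbalance}~\cite{GB}.

\begin{lemma}\label{lem:twins}
Let $\mathcal C$ be a family of disjoint twin cliques of $G$. Then $G$ has an optimal arrangement in which every member of $\mathcal C$ is consecutive.
\end{lemma}
\begin{proof}
A \emph{run} is a maximal set of consecutive vertices that belong to the same member of $\mathcal C$. Take an optimal arrangement with the fewest runs, and suppose that some member has two runs $R$ and $R'$. Let $W=V(G)\setminus(R\cup R')$ and keep the order of $W$ fixed. As in the previous proof, we count the triples whose outer vertices are adjacent.

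For $u\in R\cup R'$, let $\alpha(u)$ be the number of counted triples that consist of $u$ and two vertices of $W$. All vertices of $R\cup R'$ have the same neighbors in $W$, so $\alpha(u)$ depends only on the position of $u$ relative to $W$. It thus takes one value on $R$ and one on $R'$. By symmetry, assume that the value on $R$ is not larger, and move $R'$ immediately to the right of $R$.

Triples inside $W$ are not affected, and the count of triples with one vertex in $R\cup R'$ does not increase. A triple with at least two vertices in $R\cup R'$ is either a triangle, or has one edge and is not broken after the move. So the cost does not increase. The move merges two runs and splits none, a contradiction.
\end{proof}

\section{Hardness of linear arrangement with arbitrary solution tables}

We study the following decision problem, which is clearly in NP.

\medskip
\noindent The \textsc{Minimum Linear Arrangement} problem\\
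\textbf{Input:} a graph $G$ and an integer $K$;\\
\textbf{Question:} is $\ola(G)\le K$?
\medskip

When a vertex is inserted into an arrangement of a module, it lengthens the edges of the module that pass over it. The table of a module should therefore record the price of being interrupted at given places.

\begin{definition}\label{def:table}
The \emph{cut table} of a graph $H$ assigns to integers $0\le x_1\le\ldots\le x_m\le|V(H)|$ the value
\[
f_H(x_1,\ldots,x_m)=\min_{\rho}\Big(\cost(H,\rho)+\sum_{j\in[m]}\cut(H,\rho,x_j)\Big)-\ola(H),
\]
where $\rho$ ranges over the arrangements of $H$.

A graph class $\G$ \emph{admits arbitrary cut tables} if, given positive integers $s_1,\ldots,s_t$ with sum $h$, one can compute in time polynomial in $h$ an $h$-vertex graph $H\in\G$ and the number $\ola(H)$, such that the following holds. An entry $f_H(x_1,\ldots,x_m)$ is zero if and only if $s_1,\ldots,s_t$ can be ordered so that every $x_j$ is the sum of an initial segment.
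\end{definition}

Observe that an entry is zero exactly when some optimal arrangement of $H$ has an empty cut at every $x_j$.

\begin{proposition}\label{prop:tables}
The classes \clusters{} and \stars{} admit arbitrary cut tables.
\end{proposition}
\begin{proof}
Let $H$ have components $H_1,\ldots,H_t$, where $H_i$ is the complete graph, respectively the star, on $s_i$ vertices. Then $\ola(H_i)$ is $\binom{s_i+1}{3}$, respectively $\lfloor s_i^2/4\rfloor$. Removing vertices from an arrangement lengthens no edge, so $\ola(H)\ge\sum_i\ola(H_i)$. This bound is attained by concatenating optimal arrangements of the components in any order. Such an arrangement has an empty cut after each component, which gives one direction.

Conversely, suppose that an arrangement has an empty cut at every $x_j$. Then the first $x_j$ vertices form a union of components, and it suffices to order the components by their leftmost vertices.
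\end{proof}

Our main theorem is the following. It is proved in Section~\ref{sec:frames}.

\begin{theorem}\label{thm:main}
Let $\G$ be a graph class that admits arbitrary cut tables. Then \mla{} is NP-complete on each of the following classes:
\begin{enumerate}
\item the joins of a graph in $\G$ with a cluster graph;
\item the graphs obtained from a graph in $\G$ by repeatedly adding an isolated vertex or a universal vertex.
\end{enumerate}
In the second case, the problem is also W[1]-hard in the number $k$ of added universal vertices. Under the Exponential Time Hypothesis (ETH), it has no $g(k)\,n^{o(k/\log k)}$ time algorithm for any computable function $g$.
\end{theorem}

\begin{corollary}\label{cor:main}
\mla{} is NP-complete on cographs. More precisely:
\begin{enumerate}
\item it is NP-complete on joins of two cluster graphs, and hence for \clusters-modular cardinality two;
\item it is NP-complete on trivially perfect graphs;
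\item on trivially perfect graphs, it is W[1]-hard in the twin-cover number, and it is W[1]-hard in the clique number.
\end{enumerate}
\end{corollary}
\begin{proof}
We apply Theorem~\ref{thm:main} with Proposition~\ref{prop:tables}. The first item is case~1 with $\G=\clusters$. For $\G\in\{\clusters,\stars\}$, the graphs of case~2 are trivially perfect. If $\G=\clusters$, then the $k$ added universal vertices form a twin cover. If $\G=\stars$, then deleting them leaves a forest, so the clique number is at most $k+2$.
\end{proof}

\section{Reading an entry of a cut table}\label{sec:frames}

We now describe the two frames. In both, $H$ is an arbitrary graph that becomes a module of the constructed graph. If an arrangement of the constructed graph induces the order $\rho$ on $H$, then by Lemma~\ref{lem:triples} the triples inside $H$ contribute
\begin{equation}\label{eq:inside}
\brk(H,\rho)-\cen(H,\rho)=\cost(H,\rho)-\kappa(H)
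\end{equation}
to its cost. It only remains to count the other triples.

\medskip
\noindent\textbf{The cluster frame.}
Let $k\ge2$ and $B\ge1$, and let $H$ have $kB$ vertices. Let $J$ be the join of $H$ with the disjoint union of $k-1$ cliques of size $B$, and put
\[
c_J=\kappa(J)-\kappa(H)-B\sum_{j\in[k-1]}(jB)^2 .
\]

\begin{lemma}\label{lem:clusterframe}
We have $\ola(J)\ge c_J+\ola(H)$, with equality if and only if
\[
f_H(B,2B,\ldots,(k-1)B)=0.
\]
\end{lemma}
\begin{proof}
The $k-1$ new cliques are twin cliques of $J$. By Lemma~\ref{lem:twins}, it suffices to consider arrangements $\pi$ in which each of them is consecutive. Such an arrangement is described by an arrangement $\rho$ of $H$ and integers $0\le x_1\le\ldots\le x_{k-1}\le kB$, where $x_j$ is the number of vertices of $H$ to the left of the $j$-th clique. Every choice of $\rho$ and of these integers occurs.

A triple disjoint from $H$ does not induce a $P_3$, and it is not broken because the cliques are consecutive. A triple that meets both sides of the join has at least two edges, so it is not broken either. It can be centered in two ways.
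\begin{itemize}
\item A new vertex lies between two non-adjacent vertices of $H$. The number of these triples is $B\sum_j\big(x_j(kB-x_j)-\cut(H,\rho,x_j)\big)$.
\item A vertex of $H$ lies between two vertices of different new cliques. The number of these triples is $B^2\sum_{i<j}(x_j-x_i)=B^2\sum_j(2j-k)x_j$.
\end{itemize}
Since $x_j(kB-x_j)+B(2j-k)x_j=(jB)^2-(x_j-jB)^2$, Lemma~\ref{lem:triples} and~\eqref{eq:inside} give
\[
\cost(J,\pi)=c_J+\cost(H,\rho)+B\sum_{j\in[k-1]}\Big((x_j-jB)^2+\cut(H,\rho,x_j)\Big).
\]
This is at least $c_J+\ola(H)$. Equality holds exactly when $\rho$ is optimal and, for every $j$, we have $x_j=jB$ and $\cut(H,\rho,jB)=0$.
\end{proof}

\noindent\textbf{The threshold frame.}
Let $H$ have $h$ vertices, and let $h/2=b_1<b_2<\ldots<b_m<h$ be integers, with $m\ge2$. We construct a graph $T$ from $H$ as follows:
\begin{itemize}
\item add a universal vertex $q_1$;
\item for $j=2,\ldots,m$, add a set $D_j$ of $2(b_j-b_{j-1})$ isolated vertices, and then add a universal vertex $q_j$.
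\end{itemize}
We call $q_1,\ldots,q_m$ the \emph{hubs}. They form a clique, and the other neighbors of $q_j$ form the set $I_j=V(H)\cup D_2\cup\ldots\cup D_j$, which has size $2b_j$. Put
\[
Y^*=\sum_{i<j}|I_j\setminus I_i|\qquad\text{and}\qquad c_T=\kappa(T)-\kappa(H)-\sum_{j\in[m]}b_j^2-Y^* .
\]

\begin{lemma}\label{lem:thresholdframe}
We have $\ola(T)\ge c_T+\ola(H)$, with equality if and only if $f_H(b_1,\ldots,b_m)=0$.
\end{lemma}
\begin{proof}
Let $\pi$ be an arrangement of $T$, and let $\rho$ be the order that it induces on $H$. Let $\ell_j$ be the number of vertices of $I_j$ to the left of $q_j$, and let $e_j$ be the number of edges of $H$ with one end on each side of $q_j$.

Consider an induced $P_3$ that is not contained in $H$. Its vertex of degree two is not in any $D_j$, since the neighbors of such a vertex are hubs. It is not in $H$ either, since one end would then be a hub, and hubs are adjacent to all other hubs and to all of $H$. So it is a hub $q_j$, and there are two possibilities.
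\begin{itemize}
\item The ends are two non-adjacent vertices of $I_j$. Exactly $\ell_j(2b_j-\ell_j)-e_j$ of these triples are centered.
\item The ends are a hub $q_i$ with $i<j$ and a vertex of $I_j\setminus I_i$. Over all $j$, there are $Y^*$ such triples. Let $Y$ be the number of those that are centered.
\end{itemize}
Let $Y'$ be the number of broken triples not contained in $H$. By Lemma~\ref{lem:triples} and~\eqref{eq:inside},
\begin{equation}\label{eq:frame}
\cost(T,\pi)=c_T+\cost(H,\rho)+\sum_{j\in[m]}\big((\ell_j-b_j)^2+e_j\big)+(Y^*-Y)+Y'.
\end{equation}
The lower bound follows. Equality holds exactly when $\rho$ is optimal, $Y=Y^*$, $Y'=0$, and $\ell_j=b_j$ and $e_j=0$ for every $j$.

For one direction, suppose that $f_H(b_1,\ldots,b_m)=0$, and let $\rho$ be an optimal arrangement of $H$ with an empty cut at every $b_j$. Write $H$ in the order $\rho$, followed by $D_2,\ldots,D_m$, and insert $q_j$ just after the first $b_j$ vertices of $H$. Then $\ell_j=b_j$ and $e_j=0$. For $i<j$, the hub $q_i$ is to the left of $q_j$ and $I_j\setminus I_i$ is to its right, so $Y=Y^*$.

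To see that $Y'=0$, take a broken triple with edge $uv$ and middle vertex $w$, where $v$ is to the right of $w$. Every edge has an end that is a hub or lies in $H$, so $w$ is not a hub. If $w\in D_j$, then $v\in D_{j'}$ for some $j'\ge j$. Then $u=q_i$ with $i\ge j'$, and $u$ is adjacent to $w$, which is impossible. Hence $w\in V(H)$. Neither $u$ nor $v$ is then a hub, so the triple is contained in $H$.

For the other direction, suppose that $\pi$ attains the lower bound. Reversing $\pi$ if necessary, we may assume that a fixed vertex $d\in D_2$ is to the right of $q_1$. Let $j\ge2$. Since $Y=Y^*$, the hub $q_j$ lies between $q_1$ and every vertex of $I_j\setminus I_1$. As $d$ is one of these vertices, $q_j$ is to the right of $q_1$, and all of $I_j\setminus I_1$ is to the right of $q_j$. Thus the $\ell_j=b_j$ vertices of $I_j$ to the left of $q_j$ all belong to $H$. This also holds for $j=1$, since $I_1=V(H)$. Therefore $\cut(H,\rho,b_j)=e_j=0$ for every $j$. As $\rho$ is optimal, $f_H(b_1,\ldots,b_m)=0$.
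\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reduce from \textsc{Unary Bin Packing}. The input consists of positive integers $s_1,\ldots,s_t,B,k$ written in unary, and the question is whether $s_1,\ldots,s_t$ can be split into $k$ groups of sum at most $B$. This problem is NP-complete~\cite{GJ}. It is W[1]-hard in $k$, and under ETH it has no $g(k)\,N^{o(k/\log k)}$ time algorithm on inputs of length $N$~\cite{JKMS}. We may assume that $k\ge2$ and, by adding items of size one, that $\sum_i s_i=kB$. Every group of a solution then has sum exactly $B$.

\emph{Case 1.} Let $H\in\G$ be given by Definition~\ref{def:table} for $s_1,\ldots,s_t$. The instance has a solution if and only if $f_H(B,\ldots,(k-1)B)=0$. By Lemma~\ref{lem:clusterframe}, this is equivalent to $\ola(J)\le c_J+\ola(H)$.

\emph{Case 2.} Let $H\in\G$ be given by Definition~\ref{def:table} for $s_1,\ldots,s_t$ and one more item of size $kB$. Then $H$ has $2kB$ vertices. Put $m=k$ and $b_j=(k+j-1)B$. We have $f_H(b_1,\ldots,b_k)=0$ if and only if the items can be split into one group of sum $kB$ and $k$ groups of sum $B$. The new item is larger than $B$, so it must form the first group by itself. By Lemma~\ref{lem:thresholdframe}, the instance has a solution if and only if $\ola(T)\le c_T+\ola(H)$.

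In both cases, the graph and the bound are computed in polynomial time. In case~2, exactly $k$ universal vertices are added, which gives the parameterized statements.
\end{proof}

\section{Split graphs and co-trivially perfect graphs}

The reduction above uses many disjoint edges with no edge between them, so it does not apply to $2K_2$-free graphs. For these, we work in the complement and use a different table. In a threshold graph, the number of independent vertices of each degree can be prescribed arbitrarily. We build many such tables and ask for them to cancel between the two ends of the arrangement.

\begin{theorem}\label{thm:split}
\mla{} is NP-complete on split graphs, on co-trivially perfect graphs, and on complements of bipartite graphs.
\end{theorem}

The last case is equivalent to a recent theorem of Das and Needleman~\cite{DN} on maximum linear arrangements of bipartite graphs. We include it because it needs no extra work.

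\begin{proof}
Let $S_1,\ldots,S_r$ be non-empty subsets of even size of a set $U$. An \emph{even splitting} is a map $U\to\{-1,1\}$ whose sum on every $S_j$ is zero. Deciding whether one exists is NP-hard. Indeed, \textsc{Set Splitting} asks for a two-coloring with no monochromatic set, and is NP-complete for sets of size two or three~\cite{GJ}. It suffices to add a new private element to each set of size three.

Put $R=\sum_j|S_j|$, $\nu=r|U|$ and $\Lambda=7R\nu^3$. We construct a graph $Z$ as follows:
\begin{itemize}
\item for each $e\in U$, add $r$ \emph{hubs} $a_{e,1},\ldots,a_{e,r}$;
\item for each $j\in[r]$ and $e\in S_j$, add a \emph{group} $L_{e,j}$ of $\Lambda$ \emph{leaves}, each adjacent to $a_{e,1},\ldots,a_{e,j}$;
\item add any set of edges between hubs.
\end{itemize}
If all hubs form a clique, then $Z$ and $\overline Z$ are split. If two hubs are adjacent exactly when they belong to the same element $e$, then $Z$ is a disjoint union of threshold graphs, and is thus trivially perfect. If no two hubs are adjacent, then $Z$ is bipartite. Let $\mu$ be the maximum cost of an arrangement of $Z$. By Observation~\ref{obs:basic}, $\ola(\overline Z)=\binom{|V(Z)|+1}{3}-\mu$. It therefore suffices to show that comparing $\mu$ with a suitable bound decides the instance.

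There are $\nu$ hubs, $R$ groups and $M=\Lambda R$ leaves. Let $W\le rM$ be the number of edges between hubs and leaves. For a map $\varepsilon$ from the hubs to $\{-1,1\}$, let $\sigma(u)$ be the sum of $\varepsilon$ over the neighbors of a leaf $u$. This value is constant on each group. Let $\Gamma(\varepsilon)$ be the sum of $|\sigma(L)-\sigma(L')|$ over all unordered pairs of groups, and put
\[
\Phi=\frac{W(M+1)}{2}+\frac{\Lambda^2}{2}\max_\varepsilon\Gamma(\varepsilon).
\]

\begin{claim}\label{cl:relax}
We have $\Phi\le\mu<\Phi+\Lambda^2/2$.
\end{claim}
\begin{proof}
A \emph{relaxed layout} places the leaves on $[M]$ by a bijection $\lambda$, and places each hub at any real point of $[0,M+1]$. Its \emph{value} is the total length of the edges between hubs and leaves. The value is convex in the position of each hub, so its maximum is attained with every hub at $0$ or at $M+1$. Give a hub the sign $\varepsilon=1$ in the first case and $\varepsilon=-1$ in the second. The value is then
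\[
\frac{W(M+1)}2+\sum_u\sigma(u)\Big(\lambda(u)-\frac{M+1}2\Big)
=\frac{W(M+1)}2+\frac12\sum_{\lambda(u)<\lambda(u')}\big(\sigma(u')-\sigma(u)\big).
\]
For fixed $\varepsilon$, the last sum is at most $\Lambda^2\Gamma(\varepsilon)$, with equality when the leaves are sorted by $\sigma$. Hence the maximum value is $\Phi$. Placing the hubs before and after the leaves according to their signs gives an arrangement of cost at least $\Phi$.

Conversely, take an arrangement of $Z$. Place each leaf at its rank among the leaves, and place a hub preceded by $i$ leaves at $i+1/2$. This shortens each edge between a hub and a leaf by at most $\nu$. The edges between hubs have total length at most $\nu^2(M+\nu)$. Since $r\le\nu$, we get $\mu-\Phi\le W\nu+\nu^2(M+\nu)\le3\Lambda R\nu^3<\Lambda^2/2$.
\end{proof}

For $\tau\in[r]$, let $t_\tau=\sum_{j\ge\tau}|S_j|$, which is even. Let $\varphi(z)=zR-z^2/2$, and define the integer $\Gamma^*=\sum_{\tau\in[r]}\varphi(t_\tau)$.

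\begin{claim}\label{cl:gamma}
We have $\max_\varepsilon\Gamma(\varepsilon)\le\Gamma^*$, with equality if and only if an even splitting exists.
\end{claim}
\begin{proof}
Let $N^+_\tau$ and $N^-_\tau$ be the numbers of groups with $\sigma\ge\tau$ and with $\sigma\le-\tau$. For each of the points $\pm(\tau-1/2)$, we count the pairs of groups whose values it separates. This gives
\[
\Gamma(\varepsilon)=\sum_{\tau\in[r]}\Big(N^+_\tau(R-N^+_\tau)+N^-_\tau(R-N^-_\tau)\Big)
=\sum_{\tau\in[r]}\Big(\varphi(N^+_\tau+N^-_\tau)-\frac{(N^+_\tau-N^-_\tau)^2}{2}\Big).
\]
Since $|\sigma(L_{e,j})|\le j$, we have $N^+_\tau+N^-_\tau\le t_\tau\le R$. Moreover, $\varphi$ is strictly increasing on $[0,R]$. Hence $\Gamma(\varepsilon)\le\Gamma^*$, with equality exactly when $N^+_\tau=N^-_\tau=t_\tau/2$ for every $\tau$.

Given an even splitting, give every hub $a_{e,i}$ the sign of $e$. Then $\sigma(L_{e,j})$ is $j$ times this sign, and equality holds. Conversely, suppose that equality holds. Then $N^+_j+N^-_j=t_j$ forces $|\sigma(L_{e,j})|=j$ for all $e\in S_j$, so $\sigma(L_{e,j})=j\,\varepsilon(a_{e,1})$. The numbers of groups with $\sigma=j$ and with $\sigma=-j$ are equal, because $N^+_\tau=N^-_\tau$ for all $\tau$. Thus $e\mapsto\varepsilon(a_{e,1})$ is an even splitting.
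\end{proof}

As $\Gamma(\varepsilon)$ and $\Gamma^*$ are integers, Claims~\ref{cl:relax} and~\ref{cl:gamma} show that an even splitting exists if and only if $\mu\ge W(M+1)/2+\Lambda^2\Gamma^*/2$. The construction takes polynomial time.
\end{proof}

\section{Algorithms for succinct solution tables}

We now turn to cases in which the table of each module has a short description. First, we remove the module $H$ from the threshold frame and allow any sizes. Each hub can then be placed by maximizing a concave function of one variable.

\begin{theorem}\label{thm:threshold}
\mla{} can be solved in linear time on threshold graphs.
\end{theorem}
\begin{proof}
Write the threshold graph $G$ as a clique $q_1,\ldots,q_m$ and an independent set $u_1,\ldots,u_p$, where the neighbors of $q_j$ in the independent set are $I_j=\{u_1,\ldots,u_{n_j}\}$ and $n_1\le\ldots\le n_m$. This description can be found in linear time by sorting degrees. For an integer $x\in[0,n_j]$, define
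\[
g_j(x)=x(n_j-x)+\sum_{i<j}\big(n_j-\max(n_i,x)\big).
\]
We show that $\ola(G)=\kappa(G)-\sum_j\max_xg_j(x)$.

In an induced $P_3$, the vertex of degree two is some $q_j$. The ends are either two vertices of $I_j$, or a vertex $q_i$ with $i<j$ and a vertex of $I_j\setminus I_i$. Consider any arrangement, and let the two sides of $q_j$ contain $x$ and $n_j-x$ vertices of $I_j$, where $x\le n_j-x$. There are $x(n_j-x)$ centered triples of the first kind. For each $i<j$, there are at most $\min(n_j-n_i,n_j-x)$ of the second kind. So $q_j$ is the middle of at most $g_j(x)$ centered triples, and Lemma~\ref{lem:triples} gives the lower bound.

For the upper bound, let $x_j$ be the smallest maximizer of $g_j$. For $0\le x<n_j$, we have
\[
\delta_j(x):=g_j(x+1)-g_j(x)=n_j-2x-1-|\{i<j:n_i\le x\}|.
\]
This is decreasing in $x$, so $\delta_j(x)>0$ exactly when $x<x_j$. Moreover, for $x<n_j$ we have $\delta_{j+1}(x)=\delta_j(x)+n_{j+1}-n_j\ge\delta_j(x)$. Therefore $x_1\le\ldots\le x_m$, and these numbers can be found in one sweep.

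Write $u_1,\ldots,u_p$ in this order and insert each $q_j$ after the first $x_j$ of them, keeping $q_1,\ldots,q_m$ in this order. Then $q_j$ is the middle of exactly $g_j(x_j)$ centered triples. It remains to check that no triple is broken. Every edge has an end in the clique, so a broken triple consists of an edge $q_jv$ and a middle vertex $u_t$ with $t>n_j$. Since $x_j\le n_j$, the vertex $q_j$ is to the left of $u_t$, and $v$ is to its right. If $v=u_{t'}$, then $t'>n_j$ and $q_jv$ is not an edge. If $v=q_i$, then $t\le x_i\le n_i$ and $v$ is adjacent to $u_t$. Both cases are contradictions.
\end{proof}

Next, we consider twin covers. We use the following result as a black box.

\begin{theorem}[\cite{Lok}]\label{thm:iqp}
Let $Q$ and $A$ be integer matrices whose entries have absolute value at most $\alpha$, and let $b$ be an integer vector. If $\min\{y^TQy: Ay\le b,\ y\in\mathbb Z^d\}$ is feasible and bounded, then an optimal solution can be found in FPT time in $d+\alpha$.
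\end{theorem}

Linear terms may be included by adding a variable that is fixed to one. The sorting step in the next proof follows the algorithms for vertex cover in~\cite{FHRS,Lok}.

\begin{theorem}\label{thm:twin}
On graphs with twin-cover number $k\ge1$, \mla{} can be solved in time $n^{O(k^2)}$. It is FPT in $k+\omega$, where $\omega$ is the clique number.
\end{theorem}
\begin{proof}
Let $X$ be a minimum twin cover, and call the components of $G-X$ \emph{blocks}. By Lemma~\ref{lem:twins}, we may assume that each block is consecutive, so the edges inside blocks have a fixed total length. Let $G'$ be $G$ without these edges. All balances below are taken in $G'$.

We try each of the $k!$ orders of $X$. An order leaves $k+1$ gaps, and each block must be assigned to one of them. The assignment determines all balances, and the vertices of a block share one balance in $[-k,k]$. Permuting the blocks inside a gap changes no balance and moves no vertex of $X$. By Observation~\ref{obs:basic}, it is thus optimal to sort each gap by non-increasing balance.

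Let $z_{\gamma,\beta}$ be the number of vertices of balance $\beta$ in gap $\gamma$. The \emph{signature} of the assignment consists of these numbers and of the $k$ balances of the vertices of $X$. The vertices counted by $z_{\gamma,\beta}$ form an interval. The ends of this interval, and the positions of the vertices of $X$, are affine functions of the numbers $z_{\gamma,\beta}$. Hence $2\sum_v\bal(v)\pi(v)$ is a quadratic polynomial in the signature, with integer coefficients bounded by a function of $k$.

The signature is the sum of a fixed vector, which accounts for the edges inside $X$, and of one vector for each block. The vector of a block depends only on its size, its neighborhood in $X$ and its gap. All partial sums have $O(k^2)$ coordinates in $[-n,n]$. Processing the blocks one by one, we can therefore list all achievable signatures in time $n^{O(k^2)}$ and choose the best.

For the second statement, introduce a non-negative integer variable for each size $s\in[\omega]$, each subset of $X$ and each gap. It counts the blocks with this size and neighborhood that are assigned to this gap. For each size and neighborhood, an equation states that all such blocks are assigned. The signature is an affine function of these variables. The number of variables and all coefficients, other than the right-hand sides, are bounded by a function of $k+\omega$. Theorem~\ref{thm:iqp} now applies.
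\end{proof}

Among hereditary classes of cluster graphs, the module class in Corollary~\ref{cor:main} cannot be made any smaller.

\begin{theorem}\label{thm:hereditary}
Let $\G$ be a hereditary proper subclass of \clusters{}. Given a $\G$-modular partition with $k$ modules, \mla{} can be solved in time $n^{O(k)}$.
\end{theorem}
\begin{proof}
By heredity, there is a constant $c$ such that no member of $\G$ has $c$ components of size at least $c$. So each module has fewer than $2c$ distinct component sizes. Call these components \emph{blocks}, and let the \emph{type} of a block be its module and its size. There are at most $2ck$ types. Blocks are twin cliques, so by Lemma~\ref{lem:twins} it suffices to order them.

Two blocks of the same type can be exchanged by an automorphism. Hence the sum of the cuts taken after the vertices of a block depends only on its type and on the number of earlier blocks of each type. By Observation~\ref{obs:basic}, an optimal order is a shortest path in a directed acyclic graph on the at most $(n+1)^{2ck}$ vectors of these numbers.
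\end{proof}

\noindent\textbf{Application:} our results combine into two classifications.

\begin{corollary}
Let $\mathcal F\subseteq\{P_4,C_4,2K_2\}$. On $\mathcal F$-free graphs, \mla{} is solvable in linear time if $|\mathcal F|=3$, and is NP-complete otherwise.
\end{corollary}
\begin{proof}
If $|\mathcal F|=3$, apply Theorem~\ref{thm:threshold}. Otherwise, the class contains all trivially perfect graphs, all co-trivially perfect graphs, or all split graphs.
\end{proof}

\begin{corollary}
Let $F$ be a graph. On $F$-free graphs, \mla{} is solvable in polynomial time if $F$ is an induced subgraph of $P_3$ or of $\overline{P_3}$, and is NP-complete otherwise.
\end{corollary}
\begin{proof}
The $P_3$-free graphs are the cluster graphs, which were solved in Proposition~\ref{prop:tables}. The $\overline{P_3}$-free graphs are their complements, so for them we must maximize the cost on a cluster graph. In every arrangement, the $i$-th vertex of a component of size $s$ has balance $2i-s-1$. By Observation~\ref{obs:basic}, sorting all vertices by these numbers is optimal.

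Every other graph $F$ has an induced $K_3$, $\overline{K_3}$, $P_4$, $C_4$ or $2K_2$, because the last three are the only four-vertex graphs that avoid the first two. In the case of $K_3$, the $F$-free graphs include the bipartite graphs, on which \mla{} is NP-complete~\cite{ES}. The cases $P_4$ and $C_4$ follow from Corollary~\ref{cor:main}, and the cases $\overline{K_3}$ and $2K_2$ from Theorem~\ref{thm:split}.
\end{proof}

\section{Conclusions}

We leave the following questions open.
\begin{itemize}
\item Is \mla{} FPT in neighborhood diversity, that is, when every module is a clique or an independent set? Theorem~\ref{thm:hereditary} only gives an XP algorithm.
\item Is \mla{} NP-complete on cographs of bounded clique number, for instance on joins of two graphs in \stars{}?
\item For twin-cover number $k$, the best exponent of $n$ is $O(k^2)$ and, under ETH, is not $o(k/\log k)$. What is its true order?
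\item On which hereditary classes of cographs is \mla{} polynomial?
\end{itemize}

\end{document}
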